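\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\perf}{\mathrm{perf}}
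\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Equivalences of Kuznetsov components of del Pezzo varieties]{Exact equivalences of Kuznetsov components \\ of del Pezzo varieties of degree at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ and $Y'$ be del Pezzo threefolds of degree $1\le d\le 3$ with arbitrary singularities. We classify the exact equivalences between their Kuznetsov components.

(i) Gluing objects. Up to rotation and shift, every equivalence preserves the gluing object.

(ii) Exact equivalences. Up to rotation and shift, every equivalence is induced by an isomorphism $Y\cong Y'$. Hence $\Aut(\Ku(Y))\cong\Aut(Y)\times\ZZ$.

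Feyzbakhsh, Liu and Zhang proved this for smooth threefolds of degree two and three, assuming in (ii) that the equivalence is of Fourier--Mukai type. We also prove both statements in every dimension in which the Kuznetsov component is not Calabi--Yau. The only exceptions are the cubic cones with vertex of dimension at least two, for which both statements are false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a complex del Pezzo variety of degree $d\le 3$ and dimension $n\ge 2$. Following Fujita's classification \cite{Fuj}, we mean by this an integral hypersurface $\{f=0\}$ of degree $e$ of one of the following forms:
\[
\begin{array}{llll}
d=3\colon & f=f_3(x) & \text{in }\PP^{n+1}, & e=3,\\
d=2\colon & f=z^2+f_4(x) & \text{in }\PP(1^{n+1},2), & e=4,\\
d=1\colon & f=z^2+y^3+yf_4(x)+f_6(x) & \text{in }\PP(1^{n},2,3), & e=6.
\end{array}
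\]
The singularities are arbitrary, and $Y$ need not be normal. The Kuznetsov component is defined by the semiorthogonal decomposition
\[
\D^b(Y)=\langle \Ku(Y),\oh_Y,\dots,\oh_Y(n-2)\rangle .
\]
Let $i^*$ and $i^!$ be the left and right adjoints of its inclusion, and let $\bO=\mathbf{L}_{\oh_Y}(-\otimes\oh_Y(1))$ be the \emph{rotation functor}. We put
\[
\bT=\bO\quad\text{if } d\le 2,\qquad \bT=\bO^{-1}[1]\quad\text{if } d=3.
\]
An isomorphism $\varphi\colon Y\to Y'$ preserves the polarizations,\footnote{If $n=2$, then $\oh_Y(1)=\omega_Y^{-1}$. If $n\ge3$, then $\oh_Y(1)$ generates the Picard group, since the vertex of the affine cone is parafactorial \cite[XI, 3.13]{SGA2}.} so it induces an equivalence $\varphi_*\colon\Ku(Y)\to\Ku(Y')$ commuting with $\bT$. All functors in this paper are $\CC$-linear.

The \emph{gluing object} of $Y$ is $\cG_Y=i^*\oh_Y(-1)[1]$. For smooth threefolds of degree $d\ge2$ this is the object $i^!\mathcal{Q}_Y$ studied by Feyzbakhsh, Liu and Zhang \cite{FLZ}. For $d=2,3$ they show that equivalences preserve it up to rotation and shift, and they deduce a classification of the equivalences of Fourier--Mukai type. Our first result extends their Theorem 1.1 to degree one and removes smoothness in all three degrees.

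\begin{theorem}[Theorem \ref{thm-gluing}]\label{intro-gluing}
Let $Y$ and $Y'$ be del Pezzo threefolds of degree $1\le d\le 3$ with arbitrary singularities, and let $\Phi\colon\Ku(Y)\to\Ku(Y')$ be an exact equivalence. Then $\Phi(\cG_Y)\cong\bT^m(\cG_{Y'})$ for a unique $m\in\ZZ$.
\end{theorem}

The proof in \cite{FLZ} uses moduli spaces of Bridgeland stable objects. We work instead with graded matrix factorizations, where $\cG_Y$ becomes the residue field. The main difficulty is that for $d=1,2$ the Serre functor determines $\bO^2$ but not $\bO$. We deform the kernel of the equivalence along the family $f+q$, where $q$ runs through the polynomials of degree two. On the total space of this family, a change of coordinates removes $f_4$ and $f_6$ from the potential. The deformed kernel is rigid, so it becomes equivariant for a general linear group which does not act on $Y$. Extremal weights of this group then identify the image of the residue field.

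\subsection*{I. Exact equivalences}
The coordinate ring of $Y$ can be rebuilt from the rotations of $\cG_Y$ by universal extensions. This leads to our main theorem, which has no Fourier--Mukai hypothesis.

\begin{theorem}[Corollary \ref{cor-main}]\label{intro-main}
Let $Y$, $Y'$ and $\Phi$ be as in Theorem \ref{intro-gluing}. Then
\[
\Phi\cong\bT^m\circ\varphi_*
\]
for a unique $m\in\ZZ$ and a unique isomorphism $\varphi\colon Y\to Y'$.
\end{theorem}

\begin{corollary}\label{intro-aut}
A del Pezzo threefold $Y$ of degree $1\le d\le 3$ with arbitrary singularities is determined by the triangulated category $\Ku(Y)$, and
\[
\Aut(\Ku(Y))=\Aut(Y)\times\langle\bT\rangle\cong\Aut(Y)\times\ZZ .
\]
\end{corollary}

\subsection*{II. Other dimensions}
On perfect objects, the Serre functor of $\Ku(Y)$ is $\bO^{1-n}[n]$, and $\bO^e=[2]$. So $\Ku(Y)$ is Calabi--Yau when $e$ divides $n-1$. In all other dimensions we obtain a complete answer.

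\begin{theorem}[Corollary \ref{cor-main}, Proposition \ref{prop-cones}]\label{intro-higher}
Let $Y$ and $Y'$ be del Pezzo varieties of degree $d\le3$ and dimension $n\ge2$, where $e\nmid n-1$.
\begin{enumerate}[\upshape(i)]
\item If $Y$ is not a cubic cone with vertex of dimension at least two, then the conclusions of Theorems \ref{intro-gluing} and \ref{intro-main} and of Corollary \ref{intro-aut} hold.
\item If $Y$ is such a cone, then some auto-equivalence of $\Ku(Y)$ sends $\cG_Y$ to an object which is not of the form $\bT^m(\cG_Y)$.
\end{enumerate}
\end{theorem}

We do not classify equivalences in the Calabi--Yau dimensions, where (i) is false in general. For a smooth Pfaffian cubic fourfold, $\Aut(Y)$ is finite, while $\Ku(Y)$ is the derived category of a K3 surface \cite{Kuz} and its auto-equivalence group contains $\ZZ^2$. In these dimensions we prove only that an equivalence preserving all rotations of the gluing object comes from an isomorphism (Theorem \ref{thm-lift}).

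\subsection*{Related work}
For smooth threefolds, the closest earlier results are the following.
\begin{enumerate}
\item[$d=1$.] Categorical Torelli theorems were obtained by Dell, Jacovskis and Rota \cite{DJR} and by Lin, Rennemo and Zhang \cite{LRZ}. These concern the isomorphism class of $Y$, whereas Theorem \ref{intro-main} describes the equivalences themselves.
\item[$d=2$.] The categorical Torelli theorem is proved in \cite{APR} for general $Y$ and in \cite{BP,FLZ} for all $Y$. Equivalences are of Fourier--Mukai type by \cite{LPZ}, and are classified in \cite{FLZ}.
\item[$d=3$.] The categorical Torelli theorem is due to \cite{BMMS}. Equivalences of Fourier--Mukai type are classified in \cite{FLZ}, where a different proof by Ziqi Liu is also reported.
\end{enumerate}
The paper \cite{FLZ} also treats smooth threefolds of degree four, which have further auto-equivalences coming from a curve of genus two.

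The idea of viewing polynomials as natural transformations is due to Huybrechts and Rennemo \cite{HR}. It gives Torelli theorems for many smooth varieties \cite{Pir,LRZ,LZ1}, including weighted hypersurfaces with coprime degree and index \cite{Lin} and del Pezzo surfaces \cite{LRaZ}. Lin and Zhang \cite{LZ2} deform an equivalence together with a smooth hypersurface. We use the same kind of obstruction argument, but for deformations by terms of lower degree. Our treatment of equivalences which are only assumed exact uses a theorem of Lunts and Orlov \cite{LO} and adapts Orlov's argument with ample sequences \cite{Or97}; compare \cite{LPZ}.

\subsection*{Organization of the article}
Section \ref{sec-background} describes $\Ku(Y)$ and $\cG_Y$ in terms of matrix factorizations. Section \ref{sec-kernels} attaches a kernel to an exact equivalence. Section \ref{sec-gluing} proves Theorem \ref{intro-gluing} and Theorem \ref{intro-higher}(ii). The remaining statements are proved in Section \ref{sec-auto}.

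\section{Background: matrix factorizations}\label{sec-background}

Let $S=\CC[u_1,\dots,u_N]$ be the coordinate ring of the ambient space, where $N=n+2$ and $\deg u_i=a_i$. The first $\nu$ variables are the variables $x_1,\dots,x_\nu$ of degree one. We write $\fm=(u_1,\dots,u_N)$, $R=S/(f)$ and $r=n-1$, so that $\sum a_i=e+r$. Let $\bar S\subset S$ be the subring generated by the variables other than $z$, and let $\bar f=f|_{z=0}$. Finally, let $U$ be the space of linear combinations of the $\partial/\partial x_i$ which annihilate $f$. If $d=3$, then $\PP(U)$ is the vertex of $Y$. Primed symbols refer to $Y'$.

\subsection{The residue field}
A factorization of $w\in S_e$ is a graded free module $X=X^0\oplus X^1$ with a differential $\delta\colon X^0\to X^1\to X^0(e)$ such that $\delta^2=w$. Let $\MF(w)$ be the homotopy category of factorizations of finite rank. It is Hom-finite and Krull--Schmidt, and $[2]=(e)$. We use the following standard facts \cite{Or09,Dyc,BFK}.

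The category $\MF(w)$ is the graded singularity category of $S/(w)$. Modules over $S/(w)$, and factorizations whose terms are not free, are viewed as objects through their free resolutions. The polynomial $w$ and its partial derivatives are null-homotopic on every factorization. A factorization $X$ whose degrees are bounded below is homotopy equivalent to one of rank $\dim H(X/\fm X)$.

We say that a morphism $X\to X'(m)[p]$ has parity $p$ and \emph{charge} $m+pe/2$, and we put
\[
\Hom^\bullet(X,X')=\bigoplus_{m\in\ZZ,\ p=0,1}\Hom(X,X'(m)[p]).
\]
Let $\bk=S/\fm$. Then $\Hom^\bullet(X,\bk)=H(X/\fm X)^*$. For $w\in\fm^2$, let $\theta_i\colon\bk\to\bk(-a_i)[1]$ be the class of the extension $\CC[u_i]/(u_i^2)$. It is odd of charge $e/2-a_i\ge0$. The algebra $\Lambda=\Hom^\bullet(\bk,\bk)$ is the Clifford algebra of the quadratic part of $w$, and the squarefree monomials in the $\theta_i$ form a basis. For our potentials the $\theta_i$ anticommute and have square zero, except that $\theta_z$ is invertible.

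We call an object \emph{split} if it is a direct sum of twists and shifts of $\bk$.

\begin{lemma}\label{lem-split}
Let $0\neq w\in\fm^2$ and $X\in\MF(w)$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $X$ is split;
\item every variable is null-homotopic on $X$;
\item $\Hom^\bullet(X,\bk)$ is a free graded $\Lambda$-module.
\end{enumerate}
The module in \textup{(c)} depends only on $X/\fm^2X$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b) and (c). Let $K$ be the Koszul complex on all the variables. Then $X\otimes K\cong X/\fm X$ is split. If (b) holds, then $X$ is a summand of $X\otimes K$, so it is split. If (c) holds, a homogeneous basis defines a morphism from $X$ to a split object which is bijective on $\Hom^\bullet(-,\bk)$. Its cone is therefore zero. The last claim follows from the definition of the $\theta_i$.
\end{proof}

\subsection{Kuznetsov component}
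Since $R$ is Gorenstein, Orlov's theorem applies to it \cite[Theorem 2.5 with its proof, and Theorem 3.10]{Or09}. It says that the functor
\[
\D^b(Y)\to\MF(f),\qquad A\mapsto\bigoplus_{t\ge1-r}\mathrm{R}\Gamma(Y,A(t))
\]
kills $\oh_Y,\dots,\oh_Y(r-1)$ and restricts to an equivalence $\Ku(Y)\simeq\MF(f)$. This equivalence lifts to the standard dg enhancements \cite[Theorem 6.13]{BFK}, and we use it to identify the two categories. As $\mathrm{R}\Gamma(A(1-r))=0$ for $A\in\Ku(Y)$, the rotation $\bO$ becomes the twist $(1)$.

For $j\ge1$, put $G_j=i^*\oh_Y(-j)$, and let $I_j$ be the graded dual of $R/R_{\ge j}$. Serre duality gives
\begin{equation}\label{eq-Gj}
G_j\cong I_j(r-j)[-n],\qquad\text{and in particular}\qquad \cG_Y\cong\bk(r-1)[1-n].
\end{equation}

Put $\bk_j=\bT^j\bk$. Every twist and shift of $\bk$ is of this form. Indeed, $\bT^2=(1)$ and $\bT^3=[1]$ if $d=3$, while $\theta_z$ gives $\bk[1]\cong\bk(e/2)$ if $d\le2$. The description of $\Lambda$ shows that
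\begin{equation}\label{eq-order}
\Hom(\bk_j,\bk_{l})=0\ \text{ for } l<j,\qquad \End(\bk_j)=\CC,\qquad \Hom(\bk_j,\bk_{j+1})\ne0 .
\end{equation}
The last space contains $\theta_1$, $\theta_1\theta_z$ or $\theta_y\theta_z$ for $d=3$, $2$ or $1$ respectively.

\begin{lemma}\label{lem-projection}
Let $A$ be a coherent sheaf with $H^p(A(-t))=0$ for $p<n$ and $0\le t<r$. Then $i^*A\in\D^{\ge0}(Y)$ and $\cH^0(i^*A)=A$. In particular, $\Hom(G_a,G_b)=R_{a-b}$ and $\Hom(G_a,G_b[p])=0$ for $p<0$.
\end{lemma}

\begin{proof}
The functor $i^*$ is a composition of $r$ left mutations. Let $A_s$ be the result of applying the first $s$ of them to $A$. By induction on $s$, the complexes $\RHom(\oh_Y(t),A_s)$ with $0\le t<r$ lie in degrees $\ge n-s$, and the cone of $A_s\to A_{s+1}$ lies in degrees $\ge n-s-1$. For $s<r$ this bound is at least $1$. The last claim is the case $A=\oh_Y(-b)$.
\end{proof}

\section{Kernels of equivalences}\label{sec-kernels}

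In this section we show that an exact equivalence acts on perfect objects through a matrix factorization kernel (Proposition \ref{prop-kernel}).

\subsection{Periodic kernels}
Let $h$ be a divisor of $e$. We grade $S\otimes S'$ by $\Gamma_h=\ZZ^2/(h,-h)$, with $\deg u_i=(a_i,0)$ and $\deg u'_i=(0,a_i)$. An \emph{$h$-periodic kernel} from $w$ to $w'$ is a $\Gamma_h$-graded factorization $P$ of $w'-w$ of finite rank. For a factorization $X$ of $w$, let $X*P$ be the part of $X\otimes_SP$ whose first degree is divisible by $h$. This is a factorization of $w'$. For example, $\bk(t)*P$ is a direct summand of $P|_{u=0}$. Convolution of kernels is defined in the same way. Its unit $\Delta_w$ is the Koszul factorization of the diagonal, with grading induced along the sum map $\Gamma_h\to\ZZ$.

If $h\mid m$, we write $P(m)$ for $P(m,0)=P(0,m)$. For a kernel or a factorization $P$, put
\[
\E(P)=\bigoplus_{h\mid m,\ p=0,1}\Hom(P,P(m)[p]).
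\]
If $P$ is an invertible kernel, convolution gives isomorphisms of algebras
\begin{equation}\label{eq-E}
\E(\Delta_w)\xrightarrow{\ \sim\ }\E(P)\xleftarrow{\ \sim\ }\E(\Delta_{w'}).
\end{equation}
Both maps send multiplication by a polynomial to multiplication by the same polynomial. These definitions also make sense over a base $\CC[b]=\CC[b_1,\dots,b_M]$, where the $b_a$ have positive degrees divisible by $h$.

We recall the computation of $\E(\Delta_w)$; see \cite{PV,BFK}. For the total grading, $\Delta_w$ is the sum of the Koszul factorizations of the graphs of $u_i\mapsto\zeta^{a_i}u_i$, for $\zeta\in\mu_h$. By adjunction, $\E(\Delta_w)$ is a sum over $\zeta\in\mu_h$. The summand of $\zeta$ is the part of degree divisible by $h$ in the cohomology of
\[
S[b]\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_N),\qquad \deg\theta_i=-a_i,
\]
with differential $d_++d_-$. Here $d_+$ is multiplication by $\sum(1-\zeta^{a_i})u_i\theta_i$, and $d_-$ is contraction with the difference quotients of $w$.

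\begin{lemma}\label{lem-HH}
Let $w=f+w_1$ with $w_1\in\bar S[b]$ of degree $e$.
\begin{enumerate}[\upshape(i)]
\item The summand $\zeta=1$ of $\E(\Delta_w)$ is the part of degree divisible by $h$ in the Koszul homology of $\bar S[b]$ with respect to the $\partial w/\partial u_i$, $u_i\neq z$. The other summands have charge $>e/2$.
\item Suppose there are no parameters and $w=f$. For $m\le e/2$ divisible by $h$,
\[
\Hom(\Delta_f,\Delta_f(m))=\begin{cases}\bar S_m\oplus\bigwedge^2U&\text{if } m=e-2,\\ \bar S_m&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeta\ne1$, then $\zeta$ moves every $x_i$. The cohomology of $d_+$ then consists of multiples of $\theta_1\cdots\theta_\nu$, so it has charge at least $\nu(e/2-1)>e/2$. The total cohomology is a subquotient of it. If $\zeta=1$, we get the Koszul complex of the partial derivatives, and $\partial w/\partial z=2z$ cancels $z$ and $\theta_z$. This proves (i).

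The Jacobian ideal of $\bar f$ starts in degree $>e/2$. The remaining $\theta_i$ have charge $1/2$ if $d=3$ and charge $1$ if $d=2$. In these two cases the only even elements of charge $\le e/2$ besides polynomials are constant bivectors, and such a bivector is a cycle exactly when it lies in $\bigwedge^2U$. If $d=1$, then $\theta_1,\dots,\theta_\nu$ have charge $2$ and $\theta_y$ has charge $1$. The only candidates are the combinations of the $\theta_i\theta_y$, and no nonzero one is a cycle because $\partial f/\partial y\ne0$.
\end{proof}

If $x_i$ does not occur in $f$, then $\theta_i$ is represented by the $i$-th contraction operator of the Koszul factorization. Hence elements of $\bigwedge U$ multiply as in the exterior algebra, and they act on $\bk$, up to sign, by the elements of $\Lambda$ with the same name.

\subsection{Existence of kernels}
From now on, $Y$ and $Y'$ have the same degree and dimension, and
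\[
g=\gcd(e,n-1).
\]
Let $\Ku^{\perf}(Y)\subset\Ku(Y)$ be the subcategory of perfect complexes. By \eqref{eq-Gj} it contains every $\bk_j$.

\begin{proposition}\label{prop-kernel}
For every exact equivalence $\Phi\colon\Ku(Y)\to\Ku(Y')$ there is an invertible $g$-periodic kernel $P$ from $f$ to $f'$ such that $\Phi(X)\cong X*P$ for all $X\in\Ku^{\perf}(Y)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first replace $\Phi$ by a dg functor. Since $Y$ is Gorenstein, $X\in\Ku(Y)$ is perfect if and only if $\bigoplus_p\Hom(Z,X[p])$ is finite-dimensional for all $Z\in\Ku(Y)$; for sufficiency, take $Z$ to be the projections of skyscraper sheaves. So $\Phi$ restricts to an equivalence of the perfect parts.

We use the following result of Lunts and Orlov \cite[Theorem 6.4]{LO}. Let $\cA$ be a small linear category, and let $\mathcal N\subset\D(\cA)$ be a localizing subcategory generated by compact objects of $\D(\cA)$. Assume that the images of the representable modules in $\D(\cA)/\mathcal N$ have no morphisms of negative degree. Then every exact equivalence from $(\D(\cA)/\mathcal N)^c$ to the homotopy category of a pretriangulated dg category agrees on isomorphism classes of objects with a quasi-equivalence defined on the natural enhancement.

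Take for $\cA$ the category of the sheaves $\oh_Y(-j)$, $j\ge1$. Its modules are the graded $R$-modules concentrated in positive degrees. The category $\D_{\mathrm{qc}}(Y)$ is the quotient of $\D(\cA)$ by the complexes with torsion cohomology. These are generated by the negative twists of the Koszul complex of $u_1,\dots,u_N$ over $R$. Let $\mathcal N$ be generated by these Koszul complexes and by compact lifts of $\oh_Y(t)\oplus\oh_Y(t)[1]$ for $0\le t<r$. By \cite[Theorem 2.1]{Nee}, such lifts exist and $(\D(\cA)/\mathcal N)^c\simeq\Ku^{\perf}(Y)$. The representable modules map to the $G_j$, so Lemma \ref{lem-projection} gives the required vanishing. Applying the theorem to the identity and to $\Phi$, we obtain a quasi-equivalence $\Ku^{\perf}(Y)\to\Ku^{\perf}(Y')$ of the standard enhancements which agrees with $\Phi$ on objects.

The category $\D^b(Y)$ is the category of dg modules over $\mathrm{Perf}(Y)$ with finite-dimensional total cohomology on each object; see \cite[Theorem 1.1.3]{BNP} or \cite[Proposition 6.1]{KS}. The subcategory $\Ku(Y)$ consists of the modules vanishing on $\oh_Y,\dots,\oh_Y(r-1)$, that is, of such modules over the quotient $\Ku^{\perf}(Y)$. So our quasi-equivalence extends to a quasi-equivalence $\MF(f)\to\MF(f')$.

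\textbf{Step 2.} By \cite[Theorem 1.1 and Section 5]{BFK}, convolution identifies bimodules over $\MF(f)$ and $\MF(f')$ with $\Gamma_e$-graded factorizations of $f'-f$ of arbitrary rank. The compact ones are those of finite rank. This does not require isolated singularities. Let $P_e$ correspond to our quasi-equivalence. Convolution with $P_e$ is an equivalence which sends the compact object $\Delta_f$ to $P_e$. So $P_e$ may be taken of finite rank, and so may its inverse.

Self-duality of the Koszul factorization gives a natural quasi-isomorphism
\[
\RHom(\Delta_f,X_1^\vee\boxtimes X_2)\simeq\RHom(X_1,X_2(e+r)[-N]).
\]
Thus $(e+r)[-N]$ is the inverse dualizing bimodule of $\MF(f)$, which commutes with every quasi-equivalence. Since also $(e,-e)=0$ in $\Gamma_e$, we get $P_e\cong P_e(g,-g)$.

\textbf{Step 3.} Let $\rho_*$ be the functor which coarsens the grading from $\Gamma_e$ to $\Gamma_g$, and let $\rho^*$ be its adjoint. The functor $\rho^*$ preserves convolutions and units, and $X*\rho^*P=X*P$. We have $\End(P_e)=\CC$ by \eqref{eq-E} and Lemma \ref{lem-HH}. Hence
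\[
\End(\rho_*P_e)=\bigoplus_{j\bmod e/g}\Hom(P_e,P_e(jg,-jg))\cong\CC[\sigma]/(\sigma^{e/g}-1),
\]
and $\rho_*P_e$ is a sum of $e/g$ nonzero objects. Let $P$ be one of them. As $\rho^*\rho_*P_e\cong P_e^{\oplus e/g}$, we have $\rho^*P\cong P_e$. Choose $Q$ in the same way for the inverse of $P_e$. Then $\rho^*(P*Q)\cong\Delta_f$, so $P*Q$ is an indecomposable summand of $\rho_*\Delta_f$. These summands are the kernels of the automorphisms $u_i\mapsto\zeta^{a_i}u_i$ with $\zeta\in\mu_e$, so they are invertible. The same holds for $Q*P$, and therefore $P$ is invertible.
\end{proof}

\section{Uniqueness of the gluing object}\label{sec-gluing}

The goal of this section is the following theorem.

\begin{theorem}\label{thm-gluing}
Assume that $e\nmid n-1$, and that $\dim U\le2$ if $d=3$. For every exact equivalence $\Phi\colon\Ku(Y)\to\Ku(Y')$ there is a unique $m\in\ZZ$ such that $\Phi(\bT^j\cG_Y)\cong\bT^{j+m}\cG_{Y'}$ for all $j\in\ZZ$.
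\end{theorem}

An irreducible cubic form involves at least three variables. So the hypotheses always hold when $n=3$, and Theorem \ref{intro-gluing} follows.

We fix a kernel $P$ as in Proposition \ref{prop-kernel}, and we take $h=g$ in the notation $\E(-)$. The main point is to show that $\bk(t)*P$ is split for every $t$.

\subsection{The coprime case}

\begin{proposition}\label{prop-coprime}
In the setting of Theorem \ref{thm-gluing}, if $g=1$, then $\bk(t)*P$ is split for all $t$.
\end{proposition}

\begin{proof}
Convolution with $P$ commutes with $(1)$. So it suffices to treat $X=\bk*P$, and $\Hom^\bullet(X,X)\cong\Lambda$. The variable $z'$, if present, is null-homotopic on every object. Each other variable of $S'$ has degree $\le e/2$, so under \eqref{eq-E} it corresponds to an element described in Lemma \ref{lem-HH}(ii). Polynomials of positive degree act by zero on $\bk$. By Lemma \ref{lem-split}, $X$ is split unless the following holds: $d=3$, $\dim U=2$, and some linear form acts on $X$ as a generator of $\bigwedge^2U\subset\Lambda$, say $\theta_1\theta_2$.

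In that case choose coordinates so that $x'_1,\dots,x'_{N-1}$ act by zero and $x'_N$ acts as $\theta_1\theta_2$. Let $C$ be the cone of $x'_N$ on $X$, and let $K$ be the Koszul complex on all the variables. Then $X\otimes K$ is a sum of $2^{N-1}$ twists and shifts of $C$. It is also a sum of $s=\dim\Hom^\bullet(X,\bk')$ twists and shifts of $\bk'$. Multiplication by $\theta_1\theta_2$ on $\Lambda$ has rank $2^{N-2}$. Applying $\Hom^\bullet(X,-)$ gives
\[
s^2=2^{N-1}\cdot2\,(2^N-2^{N-2})=3\cdot4^{N-1},
\]
which is impossible.
\end{proof}

\subsection{Deformation of the kernel}
Assume now that $1<g<e$. Then $(d,g)$ is $(2,2)$, $(1,2)$ or $(1,3)$. In each case $g\le e/2$ and $g\le n-1<\nu$. Let $\phi\colon\E(\Delta_f)\to\E(\Delta_{f'})$ be the isomorphism given by \eqref{eq-E}.

\begin{lemma}\label{lem-polynomials}
We have $\phi(\bar S_g)=\bar S'_g$.
\end{lemma}

\begin{proof}
For $d=1$ this follows from Lemma \ref{lem-HH}(ii). For $d=2$, write the restriction of $\phi$ to $\bar S_2$ as $\alpha+\pi$, with values in $\bar S'_2\oplus\bigwedge^2U'$. We must show that $\pi=0$. If not, choose a linear form $\ell_0$ with $\pi(\ell_0^2)\ne0$. The space $\bar S'_2\otimes\bigwedge^2U'$ injects into the second Koszul homology, because the coefficients of a boundary have degree at least three. So for every linear form $\ell$, the relation $\ell_0^2\cdot\ell^2=(\ell_0\ell)^2$ gives
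\[
\alpha(\ell_0^2)\otimes\pi(\ell^2)+\alpha(\ell^2)\otimes\pi(\ell_0^2)=2\,\alpha(\ell_0\ell)\otimes\pi(\ell_0\ell).
\]
Hence $\alpha(\ell^2)\in\alpha(\ell_0\bar S_1)$, and $\alpha$ has rank at most $\nu$. As $\dim U'<\nu$, the rank of $\alpha+\pi$ is less than $\nu+\binom\nu2=\dim\bar S_2$. This contradicts the injectivity of $\phi$.
\end{proof}

Let $v_1,\dots,v_M$ be the monomials of $\bar S_g$. We introduce parameters $b_a$ of degree $e-g$ and put
\[
W=f+\sum_ab_av_a,\qquad \cK_t=\bk(t)\otimes\CC[b].
\]

\begin{proposition}\label{prop-deform}
After identifying $S'$ with $S$ by a suitable graded isomorphism, we have $f'=f$, and $P$ extends to a $g$-periodic kernel $\cP$ from $W$ to $W$ over $\CC[b]$. Moreover, the maps $\E(\Delta_W)\to\E(\cP)$ and $\E(\cK_t)\to\E(\cK_t*\cP)$ are bijective.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Put $v'_a=\phi(v_a)\in\bar S'_g$. We extend $P$ to a kernel $\cP$ from $W$ to
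\[
W'=f'+\sum_ab_av'_a+c(b),
\]
where $c$ is a quadratic form which is zero unless $g=e/2$.

Suppose that $\delta_b$ extends the differential of $P$ and that $\delta_b^2=W'-W$ modulo $(b)^j$. The operator $\delta_b$ commutes with $\delta_b^2-(W'-W)$. So the coefficients of the error of order $j$ are closed even endomorphisms of $P$ of charge $e-j(e-g)$. For $j=1$ they are $v_a-v'_a$, which are null-homotopic by the definition of $\phi$. For $j\ge2$ the charge is at most $2g-e\le0$. By \eqref{eq-E} and Lemma \ref{lem-HH}(ii), the coefficients are then null-homotopic, except that for $j=2$ and $g=e/2$ they are homotopic to scalars. We absorb these scalars into $c$ and use the homotopies to correct $\delta_b$. The process stops for degree reasons.

The maps $\E(\Delta_W)\to\E(\cP)\leftarrow\E(\Delta_{W'})$ and $\E(\cK_t)\to\E(\cK_t*\cP)$ are induced by maps of complexes of free $\CC[b]$-modules with charges bounded below. They are quasi-isomorphisms modulo $(b)$, since $P$ is invertible. By the graded Nakayama lemma they are quasi-isomorphisms.

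\textbf{Step 2.} Let $B=\Spec\CC[b]$, and let $\Crit(W)\subset\Spec\bar S\times B$ be the zero locus of the $\partial W/\partial u_i$. Consider the map
\begin{equation}\label{eq-crit}
(b,\ \partial W/\partial b,\ W)\colon\Crit(W)\to B\times B^*\times\mathbb A^1 .
\end{equation}
By Step 1 and Lemma \ref{lem-HH}(i), a polynomial in $b$, $\partial W/\partial b$ and $W$ is null-homotopic on $\cP$ if and only if it lies in the ideal of the $\partial W/\partial u_i$. The same holds for $W'$. But $W'-W$ and its derivatives in $b$ are null-homotopic on $\cP$. Therefore the images of \eqref{eq-crit} and of the corresponding map for $W'$ have the same closure.

The map $v=(v_a)\colon\Spec\bar S\to B^*$ has injective differential wherever $x\ne0$. To see this at a point with $x_1\neq0$, use the monomials $x_1^{g-1}x_i$ and, if $d=1$, the monomial $x_1^{g-2}y$. It follows that $\Crit(W)\cap\{x\ne0\}$ is an affine bundle over $\{x\neq0\}\subset\Spec\bar S$. In particular, it is irreducible of dimension $M$. Let $Z$ be the closure of its image in $B\times B^*$.

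We claim that $c=0$. We may assume that $g=e/2$. Then the rest of $\Crit(W)$ is $\{0\}\times B$, with image $B\times\{0\}$. Similarly $\{0\}\times B\subset\Crit(W')$, and its image is the graph of $dc$. This graph is irreducible of dimension $M$, so it equals $B\times\{0\}$ or $Z$. In the second case, the closure of the image of $v$ would be a linear space. This is impossible, because the image of $v$ spans $B^*$ and has dimension at most $\nu+1<M$. So $c=0$.

Subtracting $\sum b_a\,\partial W/\partial b_a$ from $W$ and forgetting $b$, we conclude that the images of $(v,\bar f)$ and $(v',\bar f')$ in $B^*\times\mathbb A^1$ have the same closure. In other words, $\phi|_{\bar S_g}$ extends to an isomorphism of subrings
\begin{equation}\label{eq-subrings}
\CC[\bar S_g,\bar f]\to\CC[\bar S'_g,\bar f'],\qquad\bar f\mapsto\bar f'.
\end{equation}

\textbf{Step 3.} Put $s_i=\phi(x_1^{g-1}x_i)$, so that $s_i^g=s_1^{g-1}\phi(x_i^g)$. Write the nonconstant function $s_2/s_1$ in lowest terms, with denominator $\ell_1$. Then $\ell_1^g$ divides $s_1$. So $\ell_1$ is linear, and $s_1=\ell_1^g$ after scaling. It follows that $s_i=\ell_1^{g-1}\ell_i$ for linear forms $\ell_i$. If $d=1$, then $\phi(x_1^{g-2}y)=\ell_1^{g-2}q$ for some $q\in\bar S'_2$. This is trivial for $g=2$, and for $g=3$ it follows from $s_2\phi(x_1y)=s_1\phi(x_2y)$.

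Define $\psi\colon\bar S\to\bar S'$ by $x_i\mapsto\ell_i$ and $y\mapsto q$. Every element of $\bar S$ of degree divisible by $g$ becomes a polynomial in the $x_1^{g-1}x_i$ and $x_1^{g-2}y$ after multiplication by a power of $x_1^g$. So $\psi$ extends \eqref{eq-subrings}. It is bijective in degree $g$, and hence an isomorphism. Together with $z\mapsto z'$, it identifies $f$ with $f'$ and $W$ with $W'$.
\end{proof}

\subsection{Equivariant factorizations}
We keep the assumption $1<g<e$. Put $f_0=z^2$ if $d=2$, and $f_0=z^2+y^3$ if $d=1$. The group $\GL_\nu$ acts on $S$ by linear substitutions of the $x_i$, and it fixes $f_0$. If $\widetilde{\GL}_\nu$ is a connected finite cover of $\GL_\nu$, we view the weights of its diagonal torus as elements of $\mathbb Q^\nu$. The weight of $x_i$ is the basis vector $\epsilon_i$, and we write $\epsilon_I=\sum_{i\in I}\epsilon_i$.

\begin{lemma}\label{lem-weights}
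Let $X$ be a $\widetilde{\GL}_\nu$-equivariant factorization of $f_0$ over $S$ of finite rank. Assume that every $x_i^g$ is null-homotopic on $X$, and that all weights of $\E(X)$ lie in $\{0,-1\}^\nu$. Then $X$ is split.
\end{lemma}

\begin{proof}
Let $S_0=\CC[z]$ if $d=2$ and $S_0=\CC[y,z]$ if $d=1$, and let $S_1=S_0[x_3,\dots,x_\nu]$. We start with two remarks.

First, every finite rank factorization of $f_0$ over $S_0$ is split. This is clear for $z^2$. For the cusp it holds because the maximal ideal is the only non-free indecomposable maximal Cohen--Macaulay module \cite[Chapter 5]{Yos}. Consequently, a finite rank factorization $Z$ of $f_0$ over $S$ or $S_1$ is split as soon as the variables $x_i$ are null-homotopic on it, since it is then a summand of $Z/(x)Z$.

Second, $X$ is a summand of its tensor product with the Koszul complex on $x_1^g,x_2^g$. So, as a factorization over $S_1$, it is homotopy equivalent to one of finite rank. The same holds over $S_0$.

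\textbf{Step 1.} Let $X=\bigoplus_\mu X_\mu$ be the weight decomposition, and put $X^{(j)}=\bigoplus_{\mu_1-\mu_2=j}X_\mu$. Each $X_\mu$ is a factorization over $S_0$, and each $X^{(j)}$ is a factorization over $S_1$. Only finitely many of them are not contractible. The subgroup $\mathrm{SL}_2$ acting on $x_1,x_2$ lifts to $\widetilde{\GL}_\nu$ and fixes $S_1$. So only integers $j$ occur, and the Weyl element gives $X^{(j)}\cong X^{(-j)}$. We may assume that $X\not\cong0$. Let $\alpha\ge0$ be the largest integer such that $Z=X^{(\alpha)}$ is not contractible. We claim that $\alpha=0$.

By the Koszul resolution of $X$ by induced modules, the morphism complex of $X$ over $S$ is quasi-isomorphic to a complex with a finite filtration whose associated graded is
\[
\RHom_{S_1}(X,X)\otimes\textstyle\bigwedge(\theta_1,\theta_2).
\]
Here $\theta_i$ has degree $-1$ and weight $-\epsilon_i$. The only contribution to the weights with $\mu_1-\mu_2=2\alpha+1$ is $\RHom_{S_1}(X^{(-\alpha)},X^{(\alpha)})\,\theta_2$. If $\alpha>0$, such weights do not occur in $\E(X)$, and therefore
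\begin{equation}\label{eq-vanishing}
\Hom_{S_1}(Z,Z(m)[p])=0\qquad\text{for all $p$ and all } m\equiv1\pmod g .
\end{equation}
In particular $x_3,\dots,x_\nu$ are null-homotopic on $Z$, so $Z$ is split. Since $\nu>g$, we have the nonzero morphism $\theta_3\cdots\theta_{g+1}\colon\bk\to\bk(1-g)[g-1]$ over $S_1$. This contradicts \eqref{eq-vanishing} and proves the claim.

\textbf{Step 2.} Step 1 applies to every pair of indices. So all weights $\mu$ with $X_\mu$ not contractible are multiples of $(1,\dots,1)$. Let $\mu^-$ and $\mu^+$ be the smallest and the largest of them. We now compute the morphism complex of $X$ from
\[
\RHom_{S_0}(X,X)\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_\nu).
\]
Let $I\subsetneq\{1,\dots,\nu\}$. Looking at a coordinate outside $I$, we see that the only contribution to the weight $\mu^+-\mu^--\epsilon_I$ is $\RHom_{S_0}(X_{\mu^-},X_{\mu^+})\,\theta_I$. The objects $X_{\mu^\pm}$ are split and nonzero, so $\Hom(X_{\mu^-},X_{\mu^+}(m)[p])\ne0$ for some $m$ and $p$. Choose $I$ with $|I|<g$ and $|I|\equiv m\pmod g$. Then $\mu^+-\mu^--\epsilon_I$ is a weight of $\E(X)$, which forces $\mu^+=\mu^-$.

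It follows that every weight of $\Hom^\bullet(X,X)$ has the form $-\epsilon_J$. Multiplication by $x_i$ has weight $\epsilon_i$, so it is null-homotopic. Hence $X$ is split.
\end{proof}

\subsection{The non-coprime case}

\begin{proposition}\label{prop-noncoprime}
If $1<g<e$, then $\bk(t)*P$ is split for all $t$.
\end{proposition}

\begin{proof}
Let $\cP$ be as in Proposition \ref{prop-deform}. We write $u$ and $u'$ for the source and target variables.

\textbf{Step 1.} We show that $\Hom(\cP,\cP[1])=0$. By Proposition \ref{prop-deform} and Lemma \ref{lem-HH}(i), this group is the odd Koszul homology of charge $e/2$. A product of three of the $\theta_i\neq\theta_z$ has larger charge. So a class is represented by a vector field $\xi=\sum c_i\,\partial/\partial u_i$ with $\xi W=0$, where $u_i\ne z$ and $c_i\in\bar S[b]$ has degree $a_i$. Since $a_i<e-g$, the $c_i$ do not involve $b$. Hence $\xi v_a=0$ for all $a$. Applying this to $x_i^g$ and to $x_1^{g-2}y$ gives $\xi=0$.

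\textbf{Step 2.} We can write $f=f_0+F(v_1,\dots,v_M)$ for a form $F$ of degree $e/g$. Choose forms $F_a$ of degree $e/g-1$ with $F(s')-F(s)=\sum_aF_a(s,s')(s'_a-s_a)$, and replace the coordinates $b_a$ by
\[
\beta_a=b_a+F_a(v(u),v(u')).
\]
The potential of $\cP$ becomes
\[
f_0(u')-f_0(u)+\sum_a\beta_a\bigl(v_a(u')-v_a(u)\bigr).
\]
Let $\GL_\nu$ act simultaneously on $x$ and $x'$, and on the $\beta_a$ by the dual of the representation $\bar S_g$. This action preserves the potential and the grading.

We now apply the standard argument that a rigid object is equivariant. The differentials with this potential on the graded free module underlying $\cP$ form a scheme of finite type. The connected algebraic group $H$ of automorphisms of that module acts on this scheme, and so does $H\rtimes\GL_\nu$. By Step 1, the $H$-orbit of $\cP$ has the same tangent space as the scheme, so it is open. The connected group $\GL_\nu$ permutes the finitely many open orbits, and hence preserves each of them. So the stabilizer of $\cP$ in $H\rtimes\GL_\nu$ surjects onto $\GL_\nu$. A Levi subgroup of the stabilizer contains a connected finite cover $\widetilde{\GL}_\nu$ of $\GL_\nu$. Thus $\cP$ is $\widetilde{\GL}_\nu$-equivariant.

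\textbf{Step 3.} The summand $\cX=\cK_t*\cP$ of $\cP|_{u=0}$ is an equivariant factorization of $f_0(u')+\sum\beta_av_a(u')$. The polynomials $v_a(u')$ are derivatives of this potential, so they are null-homotopic on $\cX$. In particular, $b_a$ and $\beta_a$ act in the same way on $\E(\cX)$. Put $X^\circ=\cX|_{\beta=0}$. It is an equivariant factorization of $f_0$ on which the $v_a(u')$ are null-homotopic. We determine the weights of $\E(X^\circ)$.

The space $\Hom^\bullet(\cK_t,\cK_t)$ is the cohomology of $\CC[b]\otimes\bigwedge(\theta_1,\dots,\theta_N)$ for the differential $\theta_i\mapsto(\partial W/\partial u_i)|_{u=0}$. This differential vanishes unless $(d,g)=(1,2)$. In that exceptional case $y$ is one of the $v_a$, and $\theta_y$ maps to its coefficient $b_y$. So $\E(\cX)\cong\E(\cK_t)$ is free over $\CC[\beta]$, with a basis of squarefree monomials in the $\theta_i$. In the exceptional case it is instead free over $\CC[\beta]/(\beta_y)$, and $\theta_y$ is omitted.

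Each $\theta_i$ that occurs is the class of the extension $\CC[b][u_i]/(u_i^2)$. Its image under convolution is the class of the extension given by $\cP/J_i\cP$, where $J_i$ is generated by $u_i^2$ and the other source variables. All $v_a(u)$ lie in $J_i$, so the subrings $\CC[u',b]$ and $\CC[u',\beta]$ coincide modulo $J_i$. The extension is therefore equivariant for the torus. So the image of $\theta_i$ has weight $-\epsilon_i$ if $i\le\nu$, and weight zero otherwise. Thus the basis above has weights in $\{0,-1\}^\nu$.

Now set the $\beta_a$ equal to zero one at a time in the morphism complex of $\cX$. Each $\beta_a\ne\beta_y$ acts injectively on cohomology, so it replaces the cohomology by a quotient. In the exceptional case we treat $\beta_y$ last. It has weight zero, so it creates no new weights. Hence all weights of $\E(X^\circ)$ lie in $\{0,-1\}^\nu$, and $X^\circ$ is split by Lemma \ref{lem-weights}.

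\textbf{Step 4.} The object $X=\bk(t)*P$ is obtained from $\cX$ by setting $b=0$, that is, $\beta_a=F_a(0,v(u'))$. These polynomials lie in $\fm'^2$: in the exceptional case $F_a$ is quadratic, and otherwise $v_a\in\fm^2$. So $X/\fm'^2X=X^\circ/\fm'^2X^\circ$. The potentials $f$ and $f_0$ have the same quadratic part, and hence the same algebra $\Lambda$. By Lemma \ref{lem-split}(c), $X$ is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gluing}]
If $d=3$, then $g=1$, and $\dim\bigwedge^2U=\dim\bigwedge^2U'$ by \eqref{eq-E} and Lemma \ref{lem-HH}(ii). So the hypotheses hold for $Y'$ as well. By Propositions \ref{prop-coprime} and \ref{prop-noncoprime}, both $\Phi$ and $\Phi^{-1}$ preserve split objects. Hence $\Phi(\bk_j)\cong\bk'_{\sigma(j)}$ for a bijection $\sigma$ of $\ZZ$. By \eqref{eq-order}, $\sigma$ is uniquely determined and increasing. So it is a translation, and the theorem follows from \eqref{eq-Gj}.
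\end{proof}

\subsection{Cubic cones}
The condition on $U$ in Theorem \ref{thm-gluing} is necessary.

\begin{proposition}\label{prop-cones}
If $d=3$ and $\dim U\ge3$, there is an auto-equivalence of $\Ku(Y)$ which sends no $\bk_j$ to a split object.
\end{proposition}

\begin{proof}
Choose coordinates so that $x_1,x_2,x_3$ do not occur in $f$. The $1$-periodic kernel $\Delta_f$ is then the tensor product of the unit kernel in the other variables with
\[
Q_0=\CC[x_1,x_2,x_3,x'_1,x'_2,x'_3]\otimes\textstyle\bigwedge(\xi_1,\xi_2,\xi_3),\qquad\delta=\sum_i(x'_i-x_i)\iota_i,
\]
where the $\iota_i$ are the contractions. The operator $\iota_1\iota_2\iota_3$ is odd of charge $3/2$, has square zero and anticommutes with $\delta$. So $\delta+c\,\iota_1\iota_2\iota_3$ defines a kernel $Q_c$ for each $c\in\CC$.

The algebra homomorphism $\xi_i\mapsto\xi_i\otimes1+1\otimes\xi_i$ intertwines $\iota_i$ with the contraction on either factor. It therefore defines a closed morphism $Q_0\to Q_c*Q_{-c}$. For $c=0$ this is a homotopy equivalence, so its cone has a contracting homotopy which raises the homological degree by one. For general $c$, the commutator of this homotopy with the differential is the identity plus a nilpotent operator. So the cone is still contractible, and $Q_c$ is invertible.

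Replacing $Q_0$ by $Q_1$ in $\Delta_f$ gives an invertible kernel $P$. The factorization $\bk*P$ has rank $2^N$, and its differential at the origin is $\iota_1\iota_2\iota_3$, which has rank $2^{N-3}$. Thus $\dim\Hom^\bullet(\bk*P,\bk)=2^N-2^{N-2}$. For a split object this dimension is a multiple of $2^N$.
\end{proof}

\section{Auto-equivalences of Kuznetsov components}\label{sec-auto}

In this section we prove the following theorem, which holds in every dimension, and deduce the results of the introduction from it.

\begin{theorem}\label{thm-lift}
Let $\Phi\colon\Ku(Y)\to\Ku(Y')$ be an exact equivalence with $\Phi(\bO^t\cG_Y)\cong\bO^t\cG_{Y'}$ for all $t\in\ZZ$. Then $\Phi\cong\varphi_*$ for a unique isomorphism $\varphi\colon Y\to Y'$.
\end{theorem}

The proof rests on two lemmas. The first one reconstructs the coordinate ring.

\begin{lemma}\label{lem-ring}
In the setting of Theorem \ref{thm-lift}, there is an isomorphism $\varphi\colon Y\to Y'$ such that $\Phi$ and $\varphi_*$ have isomorphic restrictions to the full subcategory $\{G_j\}_{j\ge1}$.
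\end{lemma}

\begin{proof}
By \eqref{eq-Gj}, $\Phi(\bk(t))\cong\bk'(t)$ for all $t$. The graded dual of $R$ is the injective hull of $\bk$. Hence $\Ext^1_R(\bk(j),I_j)=R_j^*$ in the category of graded modules, and
\[
0\to I_j\to I_{j+1}\to R_j^*\otimes\bk(j)\to0
\]
is the universal extension. We claim that it remains universal in $\MF(f)$. Put $J=I_j(-j)$. Since $\RHom_R(\bk,R)=\bk(r)[-n-1]$, the comparison of ordinary and stable cohomology \cite[Theorem 6.2.5]{Buc} gives an exact sequence
\[
\Tor^R_n(\bk,J)_r\to\Ext^1_R(\bk,J)\to\Hom_{\MF(f)}(\bk,J[1])\to\Tor^R_{n-1}(\bk,J)_r .
\]
The module $J$ lies in degrees $\ge1$, so $\Tor_p^R(\bk,J)$ lies in degrees $\ge p+1$. As $r=n-1$, the outer terms vanish, which proves the claim. By induction on $j$ we get $\Phi(I_j(t))\cong I'_j(t)$ for all $t$. Thus $\Phi(G_j)\cong G'_j$ by \eqref{eq-Gj}.

Choose such isomorphisms. By Lemma \ref{lem-projection}, $\Phi$ induces linear bijections $\psi_{a,b}\colon R_{a-b}\to R'_{a-b}$ for $a\ge b\ge1$, compatible with composition. Put $\ell_b=\psi_{b+1,b}(x_1)$. For $s\in R_m$, computing $\psi_{b+m+1,b}(x_1s)$ in two ways gives
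\begin{equation}\label{eq-Zalgebra}
\ell_b\,\psi_{b+m+1,b+1}(s)=\psi_{b+m,b}(s)\,\ell_{b+m}.
\end{equation}
For $m=1$ this shows that multiplication by $\ell_{b+1}/\ell_b$ preserves $R'_1$. Since $R'$ is a domain, this ratio is a scalar. After rescaling our isomorphisms, we may assume that $\ell_b$ does not depend on $b$. By \eqref{eq-Zalgebra}, $\psi_{b+m,b}$ then does not depend on $b$ either. These maps form an isomorphism of graded rings $R\to R'$, which defines $\varphi$.
\end{proof}

The second lemma adapts the proof of \cite[Proposition 2.16]{Or97}.

\begin{lemma}\label{lem-ample}
Let $\Phi$ be an exact auto-equivalence of $\Ku(Y)$ whose restriction to $\{G_j\}_{j\ge1}$ is isomorphic to the identity. Then $\Phi$ is isomorphic to the identity.
\end{lemma}

\begin{proof}
Put $\Psi=\Phi\circ i^*$, and let $\cL$ be the category of finite sums of the sheaves $\oh_Y(-j)$, $j\ge1$. We are given an isomorphism $\eta\colon i^*\to\Psi$ on $\cL$. It suffices to extend it to $\D^b(Y)$.

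For $Z\in\Ku(Y)$, the functor $\Phi$ and the isomorphism $\eta$ give bijections
\[
\Hom(\oh_Y(-j),Z[p])\cong\Hom(\oh_Y(-j),\Phi Z[p]),
\]
which are natural in both arguments. Taking $j\gg0$, we obtain natural isomorphisms
\begin{equation}\label{eq-cohomology}
\cH^p(Z)\cong\cH^p(\Phi Z).
\end{equation}
For $m\ge0$, let $\cD_m$ consist of the $X\in\D^{[0,m]}(Y)$ with $H^p(Y,X(-t))=0$ for $p<n$ and $0\le t<r$. It contains $\cL$, and for $m\ge1$ it contains $\cD_{m-1}$ and $\cD_{m-1}[-1]$. By induction on $m$, we extend $\eta$ to a natural transformation on $\cD_m$ such that $\eta_{X[-1]}=\eta_X[-1]$ for $X\in\cD_{m-1}$.

\textbf{Step 1.} Let $A\in\cD_0$. By Lemma \ref{lem-projection} and \eqref{eq-cohomology}, we have $\Psi A\in\D^{\ge0}(Y)$ and a natural morphism $A\cong\cH^0(\Psi A)\to\Psi A$. Let $\eta_A\colon i^*A\to\Psi A$ be its adjoint. By construction, $\eta_A\circ i^*(u)=\Psi(u)\circ\eta_{\oh_Y(-j)}$ for all $u\colon\oh_Y(-j)\to A$ with $j\gg0$. Since $\Psi A\in\D^{\ge0}(Y)$, a morphism $A\to\Psi A$ is determined by its composition with any surjection onto $A$. So $\eta_A$ is the given morphism when $A\in\cL$.

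\textbf{Step 2.} Let $m\ge1$ and $X\in\cD_m$. A \emph{cover} of $X$ is an exact triangle
\[
L[-m]\xrightarrow{u}X\xrightarrow{w}X'\to L[1-m],\qquad L\in\cL,
\]
such that $L\to\cH^m(X)$ is surjective and $\Hom(\cH^m(X),L)=0$. For every $j\gg0$ there is a cover in which $L$ is a sum of copies of $\oh_Y(-j)$. For any cover, $X'\to L[1-m]$ is a morphism in $\cD_{m-1}$. Hence $\eta_L[-m]$ and $\eta_{X'}$ extend to a morphism of triangles, with middle term $\eta_X\colon i^*X\to\Psi X$. By Lemma \ref{lem-projection}, for every $X_1\in\cD_m$ we have
\begin{equation}\label{eq-unique}
\Hom(i^*X_1,\Psi L[-m])\cong\Hom(X_1,i^*L[-m])=\Hom(\cH^m(X_1),L).
\end{equation}
So $\eta_X$ is the only morphism with $\Psi(w)\circ\eta_X=\eta_{X'}\circ i^*(w)$.

Now let $h\colon X_1\to X_2$ be a morphism in $\cD_m$. Take any cover of $X_2$ with $\Hom(\cH^m(X_1),L_2)=0$. Then take a cover of $X_1$ with $L_1$ so negative that $\Hom(L_1[-m],X'_2)=0$. There is a morphism $h'\colon X'_1\to X'_2$ with $h'w_1=w_2h$. Naturality of $\eta$ for $h'$ gives
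\[
\Psi(w_2)\circ\bigl(\eta_{X_2}\circ i^*(h)-\Psi(h)\circ\eta_{X_1}\bigr)=0 .
\]
By \eqref{eq-unique}, the difference in brackets is zero. For $h=\mathrm{id}$ this shows that $\eta_X$ does not depend on the cover, and for general $h$ it shows that $\eta$ is natural. If $X\in\cD_{m-1}$, we may take $L=0$, so the new $\eta$ extends the old one.

Next we check that $\eta_{X[-1]}=\eta_X[-1]$ for $X\in\cD_{m-1}$. If $m\ge2$, this follows by induction, since the shift of a cover is a cover. If $m=1$, the two morphisms agree after composition with a surjection $L\to X$, so they are equal as in Step 1.

\textbf{Step 3.} Every object of $\D^b(Y)$ has a shift in some $\cD_m$. So $\eta$ extends to a natural transformation on $\D^b(Y)$ which commutes with shifts. It is invertible on $\cL$, and hence on all perfect complexes. Every $X\in\D^b(Y)$ receives a morphism from a perfect complex whose cone lies in arbitrarily negative degrees. The functor $i^*$ has finite cohomological amplitude, and by \eqref{eq-cohomology} so does $\Psi$. Therefore $\eta_X$ is an isomorphism on all cohomology sheaves.
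\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lift}]
Take $\varphi$ from Lemma \ref{lem-ring} and apply Lemma \ref{lem-ample} to $\varphi_*^{-1}\circ\Phi$. For uniqueness, let $\varphi\in\Aut(Y)$ satisfy $\varphi_*\cong\mathrm{id}$. It is induced by a graded automorphism of $R$. Since $\End(G_j)=\CC$, this automorphism acts by a scalar on each $R_m=\Hom(G_{m+1},G_1)$. Hence $\varphi$ is the identity.
\end{proof}

\begin{corollary}\label{cor-main}
Assume that $e\nmid n-1$, and that $\dim U\le2$ if $d=3$. Then every exact equivalence $\Phi\colon\Ku(Y)\to\Ku(Y')$ is isomorphic to $\bT^m\circ\varphi_*$ for a unique $m\in\ZZ$ and a unique isomorphism $\varphi\colon Y\to Y'$. In particular, $\Aut(\Ku(Y))\cong\Aut(Y)\times\ZZ$.
\end{corollary}

\begin{proof}
Let $m$ be as in Theorem \ref{thm-gluing}, and apply Theorem \ref{thm-lift} to $\bT^{-m}\circ\Phi$. The integer $m$ is unique because $\varphi_*\cG_Y\cong\cG_{Y'}$. The last claim follows because $\bT$ commutes with every $\varphi_*$.
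\end{proof}

\end{document}
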